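\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bp}{\bar\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}

\begin{document}
\title{Selection-mutation models with a small population correction:\\ frozen limit, cube-root canonical equation and branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the selection-mutation equation with a correction for small populations introduced by Jabin. We derive its Hamilton--Jacobi limit in any dimension, with no assumption on the level sets of the fitness, and we show that in this limit the population does not move. Evolution takes place on the longer time scale $(\ep\log\frac1\ep)^{-1/3}$. In dimension one we pass to the limit on that scale. The Dirac masses follow a canonical equation whose velocity is an explicit multiple of the cube root of the selection gradient. A monomorphic population reaches a nondegenerate singular trait in finite time. If this trait is a fitness minimum and the threshold density is at most $\ep^2$, the population branches at once, and the branches separate like the power $3/2$ of time.
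\end{abstract}

\section{Introduction}
\subsection{The model and its correction}
Let $u_\ep(t,x)$ be the density of individuals with trait $x\in\R^d$. With fast selection and small mutations, it solves
\begin{equation}\label{eq}
\partial_tu_\ep=\frac1\ep\,(r-I\star u_\ep-D_\ep)\,u_\ep+M_\ep u_\ep,\qquad
M_\ep u(x)=\frac1\ep\int K(z)\,\big(u(x+\ep z)-u(x)\big)\,dz .
\end{equation}
Here $r$ is the growth rate, $I$ the competition kernel and $K$ the mutation kernel. Following \cite{DJMP}, one sets $\vp_\ep=\ep\log u_\ep$, which solves
\[
\partial_t\vp_\ep=r-I\star u_\ep-D_\ep+H_\ep(\vp_\ep),\qquad H_\ep(\vp)=\int K(z)\big(e^{(\vp(x+\ep z)-\vp(x))/\ep}-1\big)dz .
\]
Formally $H_\ep(\vp)\to H(\nabla\vp)$, where $H(p)=\int K(z)(e^{p\cdot z}-1)\,dz$.

When $D_\ep=0$, the limit is driven by exponentially small densities, which represent much less than one individual. To remove this artefact, Jabin \cite{J} added a mortality $D_\ep$ which grows with the distance to the set where $u_\ep$ exceeds a threshold $\bar u_\ep$, polynomial in $\ep$. His main theorem states that, for $d=1$ and along a subsequence, $\vp_\ep$ converges to a solution of a closed Hamilton--Jacobi equation, and $I\star u_\ep$ converges in $L^p$ in time. It assumes that the sets $\{|r-I\star\nu|\le\delta\}$ have small measure for small $\delta$, uniformly in $\nu$. It also gives a finite bound on the speed of the population.

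\subsection{The right time scale}
We first remove this assumption and the restriction on the dimension, and we identify the limit. The speed turns out to be zero. So the natural question is on which time scale the corrected model evolves, and according to which law.

The answer is suggested by a travelling profile. Let $d=1$ and $\int z^2K=1$, and let $a>0$ be the slope of the fitness $r-I\star u_\ep$. Behind a front located at $y=0$ and moving at a small speed $w$, the equation $-w\Psi'=\frac12\Psi'^2+ay+\mathrm{const}$ has the solution $\Psi'=-w+\sqrt{2a|y|}$. The top of this profile lies $w^3/6a$ above the front. This height should be the gap between $\max\vp_\ep$ and the threshold, which will be shown to be
\begin{equation}\label{theta}
\theta^3,\qquad\text{where}\qquad \theta=\theta_\ep=\Big(\ep\log\frac1{\bar u_\ep\,\ep^{2/3}}\Big)^{1/3}.
\end{equation}
Hence one expects $w=(6a)^{1/3}\theta$. We prove this law for the full nonlinear problem, with any number of coexisting traits, and we follow a monomorphic population through its first branching.

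\subsection{An overview of related works}
For $D_\ep=0$, see \cite{BP,BMP} for one resource and \cite{CJ,CH} for several. Survival thresholds were proposed in \cite{PG} and analysed in \cite{MBPS} when they are exponentially small. The recent work \cite{CMMT} derives a state-constrained Hamilton--Jacobi equation from a branching process without competition. There too the threshold is exponentially small on the scale of the mutations. See \cite{HFOC} for an application to a moving optimum.

The growth of the speed like $(\log N)^{1/3}$ for a population of size $N$ on a fitness gradient is known in physics, by formal asymptotics \cite{TLK,CKL,NH}. The computation above is a version of that argument. Rigorous results on such waves exist for branching Brownian motion with a prescribed linear branching rate and no interaction \cite{RS,LS}. The classical canonical equation \cite{DL} is linear in the selection gradient. Branching in the regime of rare mutations is proved in \cite{CM}. We know of no earlier derivation of a cube-root canonical equation, or of branching, for \eqref{eq}.

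From \cite{J} we borrow the energy $J$ and the idea behind Lemma \ref{osc}. Lemma \ref{reg} is an Oleinik-type version of the semiconvexity bounds of \cite{CJ,J}. The treatment of the initial layer uses the entropy of \cite{JR}.

\section{The model studied and the results}
We write $\lambda=\log\frac1\ep$ and $\bar u_\ep=e^{-\bp_\ep/\ep}$, and we make the following assumptions.
\begin{itemize}
\item[(H1)] $K\in C_c(\R^d)$, $K\ge0$, $K\not\equiv0$ and $\int zK(z)\,dz=0$.
\item[(H2)] $r,I\in C^2_b(\R^d)$, and $r\le-r_0<0$ outside a ball. The kernel $I$ is even and nonnegative, and $\|\nu\|_I^2:=\int I\star\nu\,d\nu>0$ for every nonzero finite signed measure $\nu$.
\item[(H3)] The functions $\vp_\ep(0,\cdot)$ are uniformly Lipschitz and converge uniformly on $\R^d$ to some $\vp^0$. The masses $\int u_\ep(0,x)\,dx$ are bounded. We set $Z_0=\{\vp^0=0\}$.
\item[(H4)] $\ep\lambda\le\bp_\ep\le C\ep\lambda$. Thus $\theta^3=\bp_\ep+\frac23\ep\lambda$ is of order $\ep\lambda$.
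\end{itemize}
Let $S_\ep(t)=\{\vp_\ep(\hat t,\cdot)\ge-\bp_\ep\}$, where either $\hat t=t$ as in \cite{J}, or $\hat t=\ep^2\lfloor t/\ep^2\rfloor$. In the first case our results apply to any solution. The second case is included because the Cauchy problem is then solved step by step. Whatever $D_\ep\ge0$, the mass stays below a constant $\bar m$ (Lemma \ref{apriori}). We put $L=\|\nabla r\|_\infty+\bar m\|\nabla I\|_\infty$.
\begin{itemize}
\item[(H5)] $D_\ep\ge0$ is measurable, uniformly Lipschitz in $x$, and vanishes on $S_\ep(t)$. For some $\kappa>L$ and $D_0>\max(\sup r,0)$,
\[
\big|D_\ep(t,x)-\min\big(\kappa\,d(x,S_\ep(t)),D_0\big)\big|\le C\bp_\ep .
\]
\end{itemize}
In \cite{J} the correction is described by a list of properties, modelled on a regularization of the distance function with a large constant. Assumption (H5) is our precise version of that choice.

The energy $J(\nu)=\int r\,d\nu-\frac12\|\nu\|_I^2$ satisfies
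\begin{equation}\label{id}
J(\nu')-J(\nu)+\tfrac12\|\nu'-\nu\|_I^2=\int(r-I\star\nu)\,d(\nu'-\nu).
\end{equation}
For compact $\Omega$, $J$ has a unique maximizer $\mu(\Omega)$ among nonnegative measures on $\Omega$. It is characterized by $r-I\star\mu\le0$ on $\Omega$, with equality on $\supp\mu$; see \cite{JR}. By Cauchy--Schwarz, $\|I\star\nu\|_{C^1}\le C\|\nu\|_I$. On bounded tight sets of nonnegative measures, $\|\cdot\|_I$ metrizes narrow convergence, and measures will always converge in that sense. We call the data \emph{well prepared} if every limit point of $u_\ep(0,\cdot)$ has support $Z_0$.

\begin{theorem}\label{T1}
Assume (H1)--(H5), with any $d\ge1$. Along a subsequence, $\vp_\ep\to\vp$ locally uniformly, and $u_\ep(t)\to\mu$ locally uniformly in $t>0$, where $\mu$ does not depend on $t$. The sets $Z(t)=\{\vp(t,\cdot)=0\}$ are nonincreasing. For every $t>0$ we have $\mu=\mu(Z(t))$, and $F=r-I\star\mu$ vanishes on $Z(t)$. Moreover $\vp(0,\cdot)=\vp^0$ and, almost everywhere,
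\begin{equation}\label{HJ}
\partial_t\vp=r-I\star\mu(Z(t))-\min\big(\kappa\,d(x,Z(t)),D_0\big)+H(\nabla\vp).
\end{equation}
For well prepared data, $\mu=\mu(Z_0)$ and the whole family $u_\ep$ converges. If in addition $F<0$ on $Z_0\setminus\supp\mu$, the whole family $\vp_\ep$ converges.
\end{theorem}

We now turn to the slow time $\tau=\theta t$. We set $\sigma^2=\int z^2K$ and assume:
\begin{itemize}
\item[(H6)] $d=1$, $K(0)>0$, and no function $r-I\star\nu$, with $\nu\ge0$ compactly supported, vanishes on an interval.
\end{itemize}
The last condition is weaker than the level set assumption of \cite{J}. It holds whenever $r$ is real analytic and $I$ is Gaussian, for instance. Cube roots of negative numbers are taken negative.

\begin{theorem}\label{T2}
Assume (H1)--(H6). Along a subsequence, $u_\ep(\tau/\theta)\to\mu_\tau$ locally uniformly in $\tau>0$. Let $\mu_0$ be the measure of Theorem \ref{T1} and $F_\tau=r-I\star\mu_\tau$. There are compact sets $\Sigma(\tau)$, with $\Sigma(0)\subset Z_0$, such that the following hold for $0\le\tau\le\tau'$ in any bounded interval.
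\begin{itemize}
\item[(i)] $\mu_\tau=\mu(\Sigma(\tau))$ and $F_\tau=0$ on $\Sigma(\tau)$. Also $J(\mu_\tau)\le J(\mu_{\tau'})$ and $\|\mu_{\tau'}-\mu_\tau\|_I^2\le C(\tau'-\tau)$.
\item[(ii)] Every point of $\Sigma(\tau')$ is within distance $(6\sigma^4L)^{1/3}(\tau'-\tau)$ of $\Sigma(\tau)$.
\item[(iii)] Let $x_0$ be an atom of $\mu_{\tau_0}$ with $F_{\tau_0}'(x_0)\ne0$. For $\tau$ close to $\tau_0$, the set $\Sigma(\tau)$ has exactly one point $x(\tau)$ near $x_0$. This point is an atom of $\mu_\tau$, and
\begin{equation}\label{can}
\dot x(\tau)=\big(6\,\sigma^4\,F_\tau'(x(\tau))\big)^{1/3}.
\end{equation}
\end{itemize}
\end{theorem}

The law \eqref{can} does not depend on $\kappa$ or $D_0$. For finitely many traits it is a closed system:
\begin{equation}\label{sys}
\dot x_i=\big(6\sigma^4F'(x_i)\big)^{1/3},\qquad F=r-\sum_jm_jI(\cdot-x_j),\qquad F(x_i)=0 ,
\end{equation}
where the last equations determine the masses $m_j$.

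\begin{corollary}\label{C}
Assume (H1)--(H6), with well prepared data and $Z_0=\{x_1(0),\dots,x_n(0)\}$. The whole family $u_\ep(\tau/\theta)$ converges to $\sum m_i\delta_{x_i(\tau)}$, given by \eqref{sys}, as long as the $x_i$ are distinct, $m_i>0$ and $F'(x_i)\neq0$.
\end{corollary}

For $n=1$ the system reduces to $\dot x=(6\sigma^4r'(x))^{1/3}$ and $m=r(x)/I(0)$. It degenerates in finite time, and we can go beyond that time.

\begin{theorem}\label{T3}
Assume (H1)--(H6) and $r,I\in C^3$, with well prepared data, $Z_0=\{x_0\}$, $r(x_0)>0$ and $r'(x_0)\ne0$. Let $x_*$ be the first critical point of $r$ uphill from $x_0$, and assume $r''(x_*)<0$. Set
\[
\tau_*=\int_{x_0}^{x_*}\frac{dx}{(6\sigma^4r'(x))^{1/3}}<\infty,\qquad m_*=\frac{r(x_*)}{I(0)},\qquad b=r''(x_*)-m_*I''(0).
\]
\begin{itemize}
\item[(i)] If $b<0$, the whole family $u_\ep(\tau/\theta)$ converges to $m_*\delta_{x_*}$ for all $\tau\ge\tau_*$.
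\item[(ii)] If $b>0$ and $\bar u_\ep\le\ep^2$, the whole family converges, on some interval $(\tau_*,\tau_1)$, to a solution of \eqref{sys} with two atoms, and
\[
x_{1,2}(\tau)=x_*\mp\Big(\frac43\,\sigma^2\sqrt b+o(1)\Big)(\tau-\tau_*)^{3/2}\qquad\text{as }\tau\downarrow\tau_* .
\]
\end{itemize}
\end{theorem}

In the proofs $\ep$ is small and we usually drop it as an index. We write
\[
f=r-I\star u,\qquad V=f-D,\qquad g(t)=\Big(\sup_{S(t)}f(t,\cdot)\Big)_+ .
\]
We work for $t\le T_\ep$, where $T_\ep=T$ in general and $T_\ep=T/\theta$ under (H6), with $T$ arbitrary. The constants $c,C>0$ may depend on $T$ but not on $\ep$. For given $V$, equation \eqref{eq} is linear and obeys the comparison principle. Almost every $t$ is a Lebesgue point of $t\mapsto V(t,\cdot)$ for local uniform convergence. At such times the equation holds classically for all $x$, and this is how time derivatives are understood.

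\section{Proof of Theorem \ref{T1}}
\subsection{A priori estimates}
\begin{lemma}\label{apriori}
We have $\int u\le\bar m$ and $\vp\le C\theta^3$. There is a fixed ball $B$ with $\{\vp\ge-2\}\subset B$ and $\int_{B^c}u\le C\ep^2$. Finally $|\nabla\vp|+|\partial_t\vp|\le C$ on $\{\vp\ge-3\}$, and everywhere if $T_\ep=T$.
\end{lemma}

\begin{proof}
\step{Step 1: The mass.} Let $m$ be the total mass and $m'$ the mass in a ball outside which $r\le-r_0$. Since $I\ge0$ and $I(0)>0$, a covering by small balls gives $\|u\|_I^2\ge cm'^2$. Thus $\ep\dot m\le Cm'-cm'^2-r_0m\le C-r_0m$. In particular $V$ is bounded and Lipschitz in $x$.

\step{Step 2: Bounded times.} For each $y$, the function $e^{C(1+t)|y|/\ep}u(t,x+y)$ is a supersolution. Hence $|\nabla\vp|\le C(1+t)$, and the equation bounds $\partial_t\vp$. A Lipschitz bound near a maximum point gives $\int u\ge c\,\ep^de^{\max\vp/\ep}$, so $\vp\le C\theta^3$.

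\step{Step 3: Long times, under (H6).} We argue as long as $\vp\le1$, and we may smooth $V$ and the initial datum. Let $x$ be a maximum point of $Q=\partial_x\vp+\vp$. Put $U(z)=u(x+\ep z)/u(x)$ and $e(z)=Q(x)-Q(x+\ep z)\ge0$. At $x$,
\[
\partial_tQ=V+\partial_xV-\int K\,(U\log U-U+1)\,dz-\frac1\ep\int K\,U e\,dz .
\]
Let $K\ge k_0>0$ on $[-z_0,z_0]$. We have $U(0)=1$ and $U'\ge(Q(x)-1)U-eU$. If $\int_0^{z_0}Ue\ge\frac12$, the last term above is at most $-k_0/2\ep$. Otherwise, for $Q(x)\ge1$, we get $U(z)\ge\frac12e^{(Q(x)-1)z}$ on $[0,z_0]$, and the first integral is large when $Q(x)$ is. So $\partial_tQ<0$ once $Q(x)$ exceeds a constant. The same applies to $-\partial_x\vp+\vp$. Hence $|\partial_x\vp|\le C-\vp$. As in Step 2 this gives $\vp\le C\theta^3<1$, which closes the argument.

\step{Step 4: The tails.} By (H3) there is $R_0$ such that $\vp(0,\cdot)\le-3$ and $r\le-r_0$ for $|x|\ge R_0$. Comparing $\vp_\ep(0,\cdot)$ with one fixed $\vp_{\ep_0}(0,\cdot)$ shows that the initial mass in this region is $O(e^{-1/\ep})$. Let $\chi$ be a smooth cutoff supported there and equal to $1$ at infinity. Since $\int zK=0$, we have $\ep\frac d{dt}\int\chi u\le-r_0\int\chi u+C\ep^2$, so $\int\chi u\le C\ep^2$. For a unit vector $n$ and a small $p>0$, the function $e^{(1-p(x\cdot n-R_0))/\ep}+e^{-3/\ep}$ is a supersolution on $\{x\cdot n>R_0\}$. It dominates $u$ elsewhere and at $t=0$. This confines $\{\vp\ge-2\}$.
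\end{proof}

For both choices of $\hat t$ we deduce
\begin{equation}\label{sand}
\{\vp\ge-\bp+\ep\}\subset S(t)\subset\{\vp\ge-\bp-\ep\}.
\end{equation}
Since $f\le r$ and $f$ is $L$-Lipschitz, (H5) also gives
\begin{equation}\label{Vup}
V(t,x)\le g(t)+C\theta^3-c\,\min\big(d(x,S(t)),1\big).
\end{equation}

The potential $V$ is only Lipschitz. The next lemma provides a substitute for second derivatives of $\vp$.

\begin{lemma}\label{reg}
For $\ep^{1/2}\le h\le h_0$, with $h_0$ a small constant, there is a function $\phi_h$ on $\{t\ge2h\}$, Lipschitz in $(t,x)$ and $C^2$ in $x$, such that
\begin{gather*}
\vp-Ch^3\le\phi_h\le\max(\vp,-1)+Ch^3,\qquad \nabla^2\phi_h\ge-C/h,\\
\partial_t\phi_h\ge V+H(\nabla\phi_h)-C(h^2+\ep/h)\quad\text{on }\{\vp\ge-1\}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $V^h$ be $V$ mollified in $x$ at scale $h^2$. Let $\psi=\psi^s$ solve $\partial_t\psi=V^h+H_\ep(\psi)$ on $[s,s+2h]$, starting from $\max(\vp(s,\cdot),-2)$ mollified at scale $\ep^2$. It is $C$-Lipschitz. By linearity,
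\[
e^{-Ch^3/\ep}u\le e^{\psi/\ep}\le e^{Ch^3/\ep}\big(u+e^{(-2+Ch)/\ep}\big),
\]
so $\psi$ satisfies the two-sided bound of the lemma.

Fix a unit vector $n$ and let $b(t)=\sup_x(-\psi_{nn})$, which we may assume positive. With $U=e^{(\psi(x+\ep z)-\psi(x))/\ep}\ge c$ and $j(z)=(\psi_n(x+\ep z)-\psi_n(x))/\ep$,
\[
\partial_t\psi_{nn}=V^h_{nn}+\int KUj^2\,dz+\frac1\ep\int KU\big(\psi_{nn}(x+\ep z)-\psi_{nn}(x)\big)dz .
\]
Take $x$ realizing the supremum, up to an arbitrarily small error. Then $\partial_nj=-b+e$, where $e(z)=\psi_{nn}(x+\ep z)+b\ge0$. Consider a cube on which $K\ge c$, and its segments of direction $n$ and length $l$. On each of them, either $\int e\ge bl/100$ or $\int j^2\ge cb^2$. Therefore
\[
\dot b\le Ch^{-2}-c\min(b^2,b/\ep),\qquad b(s)\le C\ep^{-2}.
\]
So $b\le1/\ep$ after a time $C\ep\lambda\le h/2$, and then $b\le C/h$ for $t\ge s+h$. For these times $H_\ep(\psi)\ge H(\nabla\psi)-C\ep/h$.

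Set $\phi_h(t)=\frac1h\int_{t-2h}^{t-h}\psi^s(t)\,ds$. On $\{\vp\ge-1\}$ the boundary terms in $\partial_t\phi_h$ are $O(h^2)$, and the convexity of $H$ concludes the proof.
\end{proof}

\begin{corollary}\label{cons}
\begin{itemize}
\item[(a)] For $t\ge2\ep^{1/2}$, $H_\ep(\vp)\ge-C\ep^{1/2}$ on $\{\vp\ge-\frac12\}$.
\item[(b)] For $t\ge2\ep^{2/5}$ and $z\in\supp K$, $|\vp(x+\ep z)-\vp(x)|\le C\ep^{6/5}$ on $\{\vp\ge-2\theta^3\}$.
\item[(c)] For $t\ge1$ and $d=1$, $\vp\le\frac23\ep\lambda+C\ep$.
\item[(d)] For $t\ge1$ and $|y|\le c$, $\vp(x+y)+\vp(x-y)-2\vp(x)\ge-C(|y|^{3/2}+\ep)$ on $\{\vp\ge-\frac12\}$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), use $e^\xi-1\ge\xi$, $\int zK=0$ and $h=\ep^{1/2}$. For (b), take $h=\ep^{2/5}$; semiconvexity gives $h|\nabla\phi_h|^2\le C(\sup\phi_h-\phi_h)\le C\theta^3$ near $x$. For (c), take $h=\ep^{1/3}$. Then $\vp\ge\vp(x)-C\ep$ on an interval of length $\ep^{2/3}$ on one side of $x$, and the mass is bounded. For (d), take $h=\max(|y|^{1/2},\ep^{1/3})$.
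\end{proof}

\subsection{Control of the oscillations}
We apply the energy to a truncated density, which does not feel $D$. Let $\beta$ be convex, with $\beta=0$ on $[0,3\bar u]$, $\beta'=1$ on $[4\bar u,\infty)$ and $\beta''\le C/\bar u$. Set
\[
\tilde u=\beta(u),\qquad\tilde f=r-I\star\tilde u,\qquad\cJ(t)=J(\tilde u(t)),\qquad\alpha^2=\frac1\ep\int f^2\beta'(u)\,u\,dx .
\]
By \eqref{sand}, $\tilde u$ is supported in $S(t)$ and $\beta'(u)D=0$. By Lemma \ref{apriori}, the integrals of $u-\tilde u$, $(1-\beta'(u))u$ and $Du$ are $O(\bar u+\ep^2)$, hence $O(\ep)$.

\begin{lemma}\label{energy}
For $t\ge2\ep^{2/5}$,
\begin{equation}\label{dJ}
\cJ'\ge\frac{\alpha^2}2+\int\tilde f\,M_\ep\tilde u-\frac C\ep(\bar u+\ep^2)^2-C\,\bar u\,\ep^{-3/5}.
\end{equation}
Moreover $\int_0^{T_\ep}\alpha^2\le C$, and $\cJ(t')\ge\cJ(t)-C\ep^{2/5}(1+t'-t)$ for all $0\le t\le t'$.
\end{lemma}

\begin{lemma}\label{osc}
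Outside a set of times of measure $C\ep^{2/5}$, we have $g(t)\le\ep^{1/10}$ and $\int|f|u\le\ep^{1/10}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{energy}]
Write $u^z=u(x+\ep z)$ and $\mathcal R=\beta(u^z)-\beta(u)-\beta'(u)(u^z-u)$. Then
\[
\cJ'=\frac1\ep\int\tilde ff\beta'(u)u+\int\tilde fM_\ep\tilde u-\frac1\ep\iint\tilde f\,K\,\mathcal R\,dz\,dx .
\]
We have $\tilde ff\ge f^2/2-C(\bar u+\ep^2)^2$. By the Lipschitz bound, $\mathcal R$ vanishes unless $u(x)$ is comparable to $\bar u$, and then $x\in B$. There, Corollary \ref{cons}(b) gives $\mathcal R\le C(u^z-u)^2/\bar u\le C\bar u\,\ep^{2/5}$. This proves \eqref{dJ}.

Since $\int\tilde fM_\ep\tilde u=O(\ep)$ and $\bar u\le\ep$, we get $\cJ'\ge\alpha^2/2-C\ep^{2/5}$. For $t\le2\ep^{2/5}$ we use $\mathcal R\le C\bar u$ and get $\cJ'\ge\alpha^2/2-C$. Finally $\cJ$ is bounded and $\ep^{2/5}T_\ep\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{osc}]
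By Cauchy--Schwarz, $\int|f|u\le C(\ep^{1/2}\alpha+\ep)$, which gives the second claim. It also gives $\|\partial_tf\|_\infty\le C(\ep^{-1/2}\alpha+1)$.

Let $\delta=\ep^{1/10}$ and $h=A\theta^3/\delta$, with $A$ a large constant. Suppose that $t\ge3\ep^{1/2}$, $x\in S(t)$ and $f(t,x)>\delta$. Suppose also that $f(\cdot,x)\ge\delta/2$ on $[\hat t,t+h]$. As long as $x\in S$, Corollary \ref{cons}(a) gives $\partial_t\vp(\cdot,x)\ge\delta/4$. So $x$ remains in $S$, and $\vp(t+h,x)\ge-\bp+A\theta^3/4$. This contradicts $\vp\le C\theta^3$.

Hence, for almost every such $t$, $f(\cdot,x)$ varies by $\delta/2$ on $[t-\ep^2,t+h]$. This forces $\int_{t-\ep^2}^{t+h}\alpha^2\ge c\,\ep\delta^2/h$. Integrating in $t$, these times have measure at most $Ch^2/(\ep\delta^2)\le C\ep^{3/5}\lambda^2$.
\end{proof}

\subsection{Continuity in time of the population}
\begin{lemma}\label{bar}
Let $0\le t_1\le t_2\le t_1+2$, $\delta\in(0,1]$ and $x\in\R^d$. Let $\mathcal A\subset[t_1,t_2]$ be a set of times $s$ at which either $d(x,S(s))\ge2\delta$, or $f(s,\cdot)\le-\delta$ on $B(x,\delta)$. Then
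\[
\vp(t_2,x)\le C\ep^{1/10}-c\,\delta^2|\mathcal A| .
\]
\end{lemma}

\begin{prop}\label{stab}
Let $\gamma=\frac1{20(d+3)}$ and fix $t_*\in(0,1]$. For $t,t'\ge t_*$ with $|t-t'|\le1$,
\begin{equation}\label{st}
\|u(t)-u(t')\|_I\le C\ep^\gamma,\qquad\vp(t,x)\le C\ep^{2\gamma}-c\,f(t,x)^2 .
\end{equation}
In particular $|f|\le C\ep^\gamma$ on $S(t)$. Moreover, for all $s\in[t-2,t]\cap\R_+$ outside a set of measure $C\ep^{2\gamma}$,
\begin{equation}\label{incl}
S(t)\subset S(s)+B(0,3\ep^{2\gamma}).
\end{equation}
\end{prop}

\begin{proof}[Proof of Lemma \ref{bar}]
By \eqref{Vup}, $V\le g+C\theta^3$ everywhere, and $V\le g+C\theta^3-c\delta$ on $\mathcal A\times B(x,\delta)$. Let $0\le\omega\le1$ be smooth and supported in the unit ball, with $\omega(0)=1$. Let $k(s)=c_1\delta^2|\mathcal A\cap[t_1,s]|$, with $c_1$ small. Since $\int zK=0$, the function $-k\,\omega(\frac{\cdot-x}\delta)$ has $H_\ep\le C(k^2+\ep k)/\delta^2\le C(c_1k+\ep)$. Therefore
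\[
C\theta^3+\int_{t_1}^s\big(g+C\theta^3+Cc_1k\big)-k(s)\,\omega\Big(\frac{y-x}\delta\Big)
\]
is a supersolution in the variables $(s,y)$. Evaluate it at $(t_2,x)$, using $\int_{t_1}^{t_2}g\le C\ep^{1/10}$ from Lemma \ref{osc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stab}]
Let $\delta=\ep^{2\gamma}$, and cover $S(t)$ by $C\delta^{-d}$ balls of radius $\delta$ centred in $S(t)$. Lemma \ref{bar} at each centre gives \eqref{incl} outside a set of measure $C\ep^{1/10}\delta^{-d-2}=C\delta$.

For $t\le t'$, choose $s\in[t-t_*/2,t]$ such that \eqref{incl} holds for both $t$ and $t'$, and the bounds of Lemma \ref{osc} hold at $s$. Apply \eqref{id} with $\nu=u(s)$ and $\nu'=\tilde u(t)$. The right-hand side is at most $C\delta$, and $J(\nu')-J(\nu)\ge-C\ep^{2/5}$ by Lemma \ref{energy}. So $\|u(t)-u(s)\|_I^2\le C\delta$, and likewise for $t'$. This proves the first bound in \eqref{st}. It also shows that $f(t)\le f(s)+C\ep^\gamma\le C\ep^\gamma$ on $S(t)$.

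We use these two facts with $t_*/2$ in place of $t_*$. Let $|f(t,x)|\ge A\ep^\gamma$ with $A$ large. Then every $s\in[t-t_*/2,t]$ satisfies one of the two conditions of Lemma \ref{bar}, with radius $c|f(t,x)|$. This gives the second bound in \eqref{st}, which is trivial for the other points $x$.
\end{proof}

\subsection{Passing to the limit}
By Lemma \ref{apriori} and \eqref{st}, along a subsequence $\vp_\ep\to\vp\le0$ locally uniformly, and $u_\ep(t)\to\mu$ locally uniformly in $t>0$, with $\mu$ constant in time. Clearly $\supp\mu\subset Z(t)$, and $F=0$ on $Z(t)$ by \eqref{st}. Hence $\mu=\mu(Z(t))$.

Every limit point of $S_\ep(s)$ lies in $Z(s)$. Conversely, if $x\in Z(t)$, Lemma \ref{bar} shows that $d(x,S_\ep(s))\to0$ in measure for $s\in[t-2,t]\cap\R_+$. So $x\in Z(s)$ for almost every such $s$, hence for all of them, and $Z$ is nonincreasing.

The function $D^*=\min(\kappa d(x,Z(t)),D_0)$ is thus monotone in $t$ and Lipschitz in $x$, so it is continuous outside countably many times. The two properties of $S_\ep$ give $\int_0^T\|D_\ep-D^*\|_\infty\,dt\to0$. The functions $\vp_\ep\mp\int_0^t\|V_\ep-F+D^*\|_\infty$ are sub- and supersolutions for the potential $F-D^*$. The usual stability argument gives the viscosity inequalities for \eqref{HJ} at the times where $D^*$ is continuous. As $\vp$ is Lipschitz, \eqref{HJ} holds almost everywhere.

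Let now the data be well prepared. Along a subsequence, $u_\ep(\ep s)$ converges to a solution of $\partial_s\nu_s=(r-I\star\nu_s)\nu_s$ with $\supp\nu_0=Z_0$. Write $\nu_s=e^{G_s}\nu_0$ with $G_s=\int_0^s(r-I\star\nu)$. Lemma \ref{energy} gives $J(\nu_s)\le J(\mu)$. If $\nu'\ge0$ has a bounded density with respect to $\nu_0$, then by \eqref{id}
\[
\frac d{ds}\Big(\int G_s\,d\nu'-\int d\nu_s\Big)\ge J(\nu')-J(\mu).
\]
The bracket is bounded above because $G_s\le e^{G_s}$. So $J(\nu')\le J(\mu)$, and by density $\mu=\mu(Z_0)$. If $F<0$ on $Z_0\setminus\supp\mu$, then $Z(t)=\supp\mu$ for all $t>0$. In that case $\vp$ is the unique Lipschitz viscosity solution of a fixed equation. \qed

\section{Proof of Theorem \ref{T2}}
Rescaling the trait, we assume $\sigma=1$, so that $H(p)=p^2/2+O(p^3)$. From now on $t\ge1$, and $\phi$ denotes $\phi_h$ with $h=\ep^{1/3}$. On $\{\vp\ge-1\}$ we have $|\phi-\vp|\le C\ep$. Along any path $\zeta$ in this set with $|\dot\zeta|\le C\theta$,
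\begin{equation}\label{grow}
\frac d{dt}\phi(t,\zeta(t))\ge V(t,\zeta)-\frac{\dot\zeta^2}2-C\ep^{2/3}.
\end{equation}
The logarithm in (H4) gives $\ep=o(\theta^3)$ and $\ep^{2/3}=o(\theta^2)$, so these errors are negligible.

We use $\phi$ to bound growth from below and $\vp$ to bound it from above. At an interior maximum of $\vp-\Psi$, with $\Psi$ concave, we have $H_\ep(\vp)\le H(\Psi')$. We also use a reflection inequality. Let $G=\vp+(\text{a convex function})$ be maximal at $x$ on an interval containing $\ell$ and $2x-\ell$, with $\vp(x)\ge-\frac12$ and $|x-\ell|\le c$. Then Corollary \ref{cons}(d) gives
\begin{equation}\label{refl}
G(x)-G(\ell)\le C\big(|x-\ell|^{3/2}+\ep\big).
\end{equation}

\subsection{The speed of the front}
The next two lemmas bound the speed of a line which touches the front from either side. They concern sequences $\ep\to0$ and $t_\ep\in[2,T_\ep]$, with fixed $v,\rho,a,\delta>0$.

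\begin{lemma}\label{up}
Let $x_\ep\in S(t_\ep)$ and $\ell(t)=x_\ep+v\theta(t-t_\ep)$. Assume that $S(t)\cap(\ell(t)+\ep,x_\ep+\rho]=\emptyset$ for $t\in[t_\ep-1,t_\ep]$. Then $v^3\le6\limsup\partial_xf(t_\ep,x_\ep)$.
\end{lemma}

\begin{lemma}\label{low}
Let $W=[x_-,x_+]$, $\delta<\frac14$ and $Y_\delta(t)=\max\{x\in W:\vp\ge-\bp+\delta\theta^3\}$. Assume that for $t\in[t_\ep-1,t_\ep]$ we have $\partial_xf\ge a+\delta$ on $W$, $|f(t,x_\pm)|\ge\delta$, $\int_Wu\ge\delta$, and
\[
Y_\delta(t)\ge\ell(t):=Y_\delta(t_\ep)-\ep+v\theta(t-t_\ep).
\]
Then $v^3\ge6a(1-\delta)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{up}]
Translate so that $t_\ep=0$ and $x_\ep=0$. By \eqref{st}, along a subsequence $f(t,\cdot)\to F$ in $C^1_{loc}$, uniformly for $t\in[-1,0]$. Fix $a>\max(F'(0),0)$. By (H6) there are arbitrarily short intervals $W=[x_-,x_+]$ around $0$ with $F(x_\pm)\ne0$. We take one on which $\partial_xf\le a$, with $|W|<\min(\rho/3,D_0/\kappa)$. By \eqref{st}, $\vp\le-c$ near $x_\pm$.

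\step{Step 1: $S(t)$ meets $W$ for all $t\in[-1,0]$.} While $S$ misses $W$, it stays at a fixed distance from $W$. Then $V\le-c$ on $W$ by \eqref{Vup} and Proposition \ref{stab}. By the maximum principle $\max_W\vp$ cannot climb back to $-\bp$, which would contradict $0\in S(0)$.

As $W$ is arbitrarily short, it follows that $\vp(t,\ell(t))\to0$ uniformly. We take $W$ so short that $\vp\ge-\frac12$ on it. With $Y(t)=\max(S(t)\cap W)\le\ell(t)+\ep$, we have
\begin{equation}\label{Dform}
D=\kappa(x-Y)+O(\theta^3)\quad\text{on }[Y,x_+].
\end{equation}

\step{Step 2: The profile is steep ahead of the line.} Set
\[
\Gamma(t)=\max_{[\ell,x_+]}\big(\vp+v\theta(x-\ell)\big)-\phi(t,\ell(t)).
\]
We have $\Gamma=o(1)$, and any maximizer $\bar x$ stays away from $x_+$. Fix $\delta'>0$. When $\Gamma\ge\delta'\theta^3$, \eqref{refl} gives $\bar x-\ell\ge c\,\Gamma^{2/3}\gg\ep$. The maximum then grows at a rate at most $V(\bar x)-v^2\theta^2/2+O(\theta^3)$. By \eqref{grow} and \eqref{Dform},
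\[
\Gamma'\le V(\bar x)-V(\ell)+C\ep^{2/3}\le-(\kappa-L)(\bar x-\ell)+C\ep^{2/3}\le-c\,\Gamma^{2/3}.
\]
So $\Gamma$ falls below $\delta'\theta^3$ in a time $o(1)$ and stays there. Hence $\Gamma\le o(\theta^3)$ on $[-\frac12,0]$.

\step{Step 3: The profile is high behind the line.} Fix a small $\delta>0$. For $-(v-3\delta)\theta/a\le t\le0$, let $q(t)=\delta\theta-at$, which decreases from $(v-2\delta)\theta$ to $\delta\theta$. Set
\[
\Lambda_1=\max_W\big(\phi+q(t)x\big),\qquad\Lambda_2=\max_W\big(\vp+(v-\delta)\theta x\big).
\]
The maximizers $x_1,x_2$ are interior. Step 2 gives $x_i\le\ell+o(\theta^2)$. The two slopes differ by at least $\delta\theta$ and $|\phi-\vp|\le C\ep$, so $x_1\le x_2+o(\theta^2)$.

We claim that $D(x_1)\le D(x_2)+o(\theta^2)$. This is clear if $x_1\in S$. Otherwise \eqref{sand} and the maximality of $x_1$ give $q\,(Y-x_1)\le C\ep$. So $x_1\ge Y-o(\theta^2)$, and the claim follows from \eqref{Dform}. Since $\partial_xf\le a$, we obtain $V(x_1)-ax_1\ge V(x_2)-ax_2-o(\theta^2)$. Now
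\[
\Lambda_1'\ge V(x_1)-ax_1+\frac{q^2}2-C\ep^{2/3},\qquad\Lambda_2'\le V(x_2)+\frac{v^2\theta^2}2+C\theta^3 .
\]
Using $x_2\le v\theta t+o(\theta^2)$, we find
\[
(\Lambda_1-\Lambda_2)'\ge-av\theta t+\frac{a^2t^2}2-\frac{v^2\theta^2}2-o(\theta^2).
\]
Initially $\Lambda_1-\Lambda_2\ge-\delta\theta x_2-C\ep\ge-o(\theta^3)$. Integrating,
\[
\Lambda_1(0)-\Lambda_2(0)\ge\Big(\frac{v^3}{6a}-O(\delta)-o(1)\Big)\theta^3 .
\]
But $\Lambda_2(0)\ge-\bp-\ep$ because $0\in S(0)$, and $\Lambda_1(0)\le\frac23\ep\lambda+o(\theta^3)$ by Corollary \ref{cons}(c). So the left-hand side is at most $(1+o(1))\theta^3$. Letting $\delta\to0$ gives $v^3\le6a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{low}]
For $y\le0$, define $\Psi$ by $\Psi(0)=0$ and $\Psi'(y)=\min(\sqrt{2a|y|}-v\theta,\theta)$. It is concave, and
\[
\tfrac12\Psi'^2+v\theta\Psi'\le a|y|-\tfrac12v^2\theta^2,\qquad\max\Psi=\frac{v^3\theta^3}{6a},\qquad\int e^{\Psi/\ep}dy\le C\theta^2e^{\max\Psi/\ep}.
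\]
Set
\[
\Gamma(t)=\max_{[x_-,\ell]}\big(\vp-\Psi(x-\ell)\big)-\max_{[\ell,x_+]}\phi .
\]
Since $Y_\delta\ge\ell$, the second maximum is at least $-\bp+\delta\theta^3-C\ep$. So $\Gamma\le C\theta$, and this maximum is attained at a point $x_2\in S(t)$, where $D=0$. By \eqref{grow} with $\dot\zeta=v\theta$, it grows at a rate at least $f(\ell)-v^2\theta^2/2-C\ep^{2/3}$.

Suppose $\Gamma\ge\delta'\theta^3$, and let $x_1$ be a maximizer in the first term. It stays away from $x_-$, because $\vp\le-c$ there by \eqref{st}. By \eqref{refl}, $\ell-x_1\ge c\,\Gamma^{2/3}$. The first maximum grows at a rate at most
\[
f(x_1)+H(\Psi')+v\theta\Psi'\le f(\ell)-\delta(\ell-x_1)-\tfrac12v^2\theta^2+C\theta^3 .
\]
Thus $\Gamma'\le-c\,\Gamma^{2/3}$ again, and $\Gamma(t_\ep)\le o(\theta^3)$.

At time $t_\ep$ we have $\vp\le-\bp+\delta\theta^3+C\ep$ on $[\ell,x_+]$, so the mass there tends to $0$. On $[x_-,\ell]$ we have $\vp\le-\bp+\delta\theta^3+\Psi(x-\ell)+o(\theta^3)$. Hence
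\[
\frac\delta2\le C\theta^2\exp\Big(\frac1\ep\Big[-\bp+\Big(\delta+\frac{v^3}{6a}+o(1)\Big)\theta^3\Big]\Big).
\]
Since $\ep\log\theta^2=-\frac23\ep\lambda+o(\theta^3)$, this gives $\delta+v^3/6a\ge1$.
\end{proof}

Lemma \ref{up} and its mirror image control how fast a gap can close.

\begin{lemma}\label{gap}
Fix $y_1<y_2$ and $v_1,v_2,\delta>0$, and let $1\le t^0\le t^1\le T_\ep$ depend on $\ep$. Assume that $S(t)$ misses $[y_1-\delta,y_2+\delta]$ for $t\in[t^0,t^0+2]$. Assume also that $-v_2^3+\delta\le6\,\partial_xf\le v_1^3-\delta$ on this interval for $t\in[t^0,t^1]$. Then, for small $\ep$ and $t\in[t^0,t^1]$, $S(t)$ misses the interval
\[
[\ell_1(t),\ell_2(t)]=[y_1+v_1\theta(t-t^0),\ y_2-v_2\theta(t-t^0)].
\]
\end{lemma}

\begin{proof}
We may assume $\ell_1\le\ell_2$ up to time $t^1$. Let $e(t)=\sup_{x\in S(t)}\min(x-\ell_1,\ell_2-x)$, so that $e\le-\delta$ on $[t^0,t^0+2]$. If the conclusion fails, then $t^*=\inf\{t\ge t^0:e(t)\ge-\delta/2\}\le t^1$. By \eqref{incl}, the supremum of $e$ over $[t^0,t^*+1]$ is $-\delta/2+o(1)$.

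Choose $t_\ep$ and $x_\ep\in S(t_\ep)$ which realize this supremum up to $\ep$. Then $t_\ep\ge t^0+2$. Along a subsequence, the minimum at $x_\ep$ is, say, its first term. Lemma \ref{up} then applies with $v=v_1$ and $\rho=\delta/2$. It contradicts the bound on $\partial_xf$, which extends to $t^1+1$ up to $o(1)$ by \eqref{st}.
\end{proof}

\subsection{Passing to the limit on the slow time scale}
\step{Step 1: Compactness, (i) and (ii).} Lemma \ref{gap} always applies with $v_1=v_2>(6L)^{1/3}$. Let $1\le t_\ep\le t_\ep'\le T_\ep$ and $\hat S=\bigcup_{t_\ep\le s\le t_\ep+2}S(s)$. We apply the lemma to the gaps of a Hausdorff limit of $\hat S$. It shows that $S(t_\ep')$ lies within distance $C\theta(t_\ep'-t_\ep)+o(1)$ of $\hat S$. On $\hat S$ we have $f(t_\ep)=o(1)$ by \eqref{st}. So \eqref{id} and Lemma \ref{energy} give
\[
\|u(t_\ep')-u(t_\ep)\|_I^2\le C\theta(t_\ep'-t_\ep)+o(1).
\]
By the Arzel\`a--Ascoli theorem, along a subsequence $\|u_\ep(t)-\mu_{\theta t}\|_I\to0$ uniformly on $[1,T/\theta]$ for every $T$.

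Let $\Sigma(\tau)$ be the set of limit points of sequences $x_\ep\in S_\ep(t_\ep)$ with $t_\ep\ge1$ and $\theta t_\ep\to\tau$. Then $\supp\mu_\tau\subset\Sigma(\tau)\subset\{F_\tau=0\}$, and (i) follows. Lemma \ref{gap} gives (ii). Applied with $t^0=1$, it also gives $\Sigma(0)\subset Z_0$.

\step{Step 2: Proof of (iii).} By symmetry assume $a_0=F_{\tau_0}'(x_0)>0$, and fix a small $\delta_0>0$. Choose an interval $W=[x_-,x_+]$ around $x_0$ and a neighbourhood of $\tau_0$ on which $|F_\tau'-a_0|<\delta_0$, $F_\tau(x_\pm)\ne0$ and $\mu_\tau(W)\ge c$. Then $F_\tau$ has a unique zero $x(\tau)$ in $W$. This zero is continuous in $\tau$ and is an atom. Moreover $S(t)\cap W$ converges to $x(\theta t)$, uniformly.

Let $\tau<\tau'$ be close to $\tau_0$. Lemma \ref{gap}, applied between $x(\tau)$ and $x_+$, gives
\[
x(\tau')-x(\tau)\le\big(6(a_0+\delta_0)\big)^{1/3}(\tau'-\tau).
\]
Suppose now that $x(\tau')-x(\tau)<v(\tau'-\tau)$ for some $v>0$. For small $\delta$, choose $t_\ep$ minimizing $Y_\delta(t)-v\theta t$ up to $\ep$ over $[\max(1,\tau/\theta),\tau'/\theta]$. Its distance to the left end of this interval tends to infinity, so Lemma \ref{low} applies. Letting $\delta\to0$ we get $v^3\ge6(a_0-\delta_0)$. As $\delta_0$ is arbitrary, \eqref{can} holds at $\tau_0$, and likewise at nearby times. \qed

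\begin{proof}[Proof of Corollary \ref{C}]
The matrix $(I(x_i-x_j))$ is positive definite, so \eqref{sys} is a locally Lipschitz system under the stated conditions. By Theorem \ref{T1}, any limit has $\mu_0=\mu(Z_0)$ and $\Sigma(0)=Z_0$. The identity $\Sigma(\tau)=\{x_i(\tau)\}$ extends to slightly later times by (ii) and (iii). It passes to increasing limits of times by (i) and (ii). So the limit is unique.
\end{proof}

\section{Proof of Theorem \ref{T3}}
We keep $\sigma=1$ and take $x_*=0$. By Corollary \ref{C} and Theorem \ref{T2}, every limit satisfies $\Sigma(\tau_*)=\{0\}$ and $\mu_{\tau_*}=m_*\delta_0$. Note that $F_{\tau_*}''(0)=b$, and set $J_*=J(m_*\delta_0)$.

If $b<0$, then $F_{\tau_*}<0$ in a punctured neighbourhood of $0$. This neighbourhood, together with $0$, contains $\Sigma(\tau)$ for a fixed time after $\tau_*$. Then \eqref{id} and $J(\mu_\tau)\ge J_*$ give $\mu_\tau=\mu_{\tau_*}$, hence $\Sigma(\tau)=\{0\}$. Iterating proves (i).

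From now on $b>0$ and $\bar u\le\ep^2$. Staying at $0$ is compatible with \eqref{can}, so it has to be excluded at the level of $\ep$.

\subsection{The population cannot wait}
\begin{lemma}\label{nowait}
We have $J(\mu_\tau)>J_*$ for every $\tau>\tau_*$.
\end{lemma}

\begin{proof}
Otherwise $J(\mu_\tau)=J_*$ on some interval $[\tau_*,\tau_1]$, and $\cJ\to J_*$ uniformly for $\theta t\in[\tau_*,\tau_1]$. We fix a small $\rho$. Shortening the interval, we may assume that $S(t)\subset[-\rho,\rho]$ and $|\int u-m_*|\le\rho$. We may also assume that $f''$ and $\tilde f''$ lie in $[b/2,2b]$ on a neighbourhood of $0$ which does not depend on $\rho$. The mass outside $S(t)$ is $O(\ep^2)$.

Convexity gives $\int\tilde fM_\ep\tilde u\ge c\ep$. With $\cF=\int f^2u$, \eqref{dJ} gives $\cJ'\ge c\ep$ and $\cJ'\ge\cF/2\ep-C\ep$. Hence
\begin{equation}\label{push}
\cJ'\ge c\,(\ep+\cF/\ep).
\end{equation}
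Consider a time interval of length $1$ on which $|\cJ-J_*|\ge j$. We shall show that $\cJ$ increases on it by at least
\begin{equation}\label{gain}
c\,\ep^{1/3}j^{5/7}\quad\text{if }j\ge\ep^{7/9},\qquad\qquad c\,\theta j^{2/3}\quad\text{if }j\ge\lambda^{-3/2}.
\end{equation}
By \eqref{push}, the time spent in $\{|\cJ-J_*|\le\ep^{7/9}\}$ is $O(\ep^{-2/9})$. Summing \eqref{gain} over dyadic values of $j$, the total time available is then at most
\[
C\Big(\lambda+\ep^{-2/9}+\ep^{-1/3}\lambda^{-3/7}+\theta^{-1}\sup|\cJ-J_*|^{1/3}\Big)=o(1/\theta).
\]
This is a contradiction. It remains to prove \eqref{gain}.

\step{Step 1: The shape of $f$.} Let $m$ and $\bar x$ be the mass and the mean of $u$ on $[-\rho,\rho]$, and $R^2=\int_{-\rho}^\rho x^2u$. Taylor expansions give, for $|x|\le C\rho$,
\begin{gather*}
f'(x)=b(x-\bar x)+r''(0)\bar x+O\big(\rho(|x|+R)+\ep^2\big),\\
\cJ-J_*=-\tfrac12I(0)(m-m_*)^2+O(R^2+\ep^2),\qquad\int fu=I(0)\,m\,(m_*-m)+O(R^2+\ep^2).
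\end{gather*}
Thus $|\cJ-J_*|\le C(R^2+\cF+\ep^2)$. At a time when $\cF\le c_0j^2$, with $c_0$ small, we get $R^2\ge cj$ and $\int f'^2u\asymp R^2$.

Let $z$ be the local minimum of $f$, so that $|z|\le CR$. We have $f-f(z)\asymp f'^2$ near $0$, and $|\int fu|\le C\cF^{1/2}$ is small compared with $R^2$. Hence $-f(z)\asymp R^2$. So $f$ has two zeros $z_-<z_+$ near $0$, and $|f'(z_\pm)|\asymp z_+-z_-\asymp R$.

\step{Step 2: The first bound in \eqref{gain}.} Let $N=\int u^2$. At a time as in Step 1, half of the mass lies in $\{|f|\le C\cF^{1/2}\}\cap[-\rho,\rho]$. This set has measure at most $C\cF^{1/2}/R$, so $N\ge c\,(j/\cF)^{1/2}$.

By Corollary \ref{cons}(c), $u\le C\ep^{-2/3}$. Hence $N\le C\ep^{-2/3}$ and $\int fu^2\le C\ep^{-1/3}(\cF N)^{1/2}$. Next we use Nash's argument. Since $|\hat u|\le C$, the frequencies $|\xi|\le cN$ carry at most half of $N$, and so
\[
-\int uM_\ep u\ge\frac c\ep\int\min(\ep^2\xi^2,1)\,|\hat u|^2d\xi\ge c\,\ep N^3 .
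\]
Since $D\ge0$, Young's inequality gives
\[
\dot N\le C\ep^{-4/3}(\cF N)^{1/2}-c\,\ep N^3\le C\ep^{-9/5}\cF^{3/5}-c\,\ep N^3 .
\]
Suppose that $\int\cF\,dt\le\delta\,\ep^{4/3}j^{5/7}$ on our unit interval. Half of the time $\cF\le2\delta\ep^{4/3}j^{5/7}\le c_0j^2$, and then $N\ge c\,\delta^{-1/2}\ep^{-2/3}j^{1/7}$. Integrating the inequality for $N$ gives
\[
c\,\delta^{-3/2}\ep^{-1}j^{3/7}\le C\ep^{-2/3}+C\ep^{-1}j^{3/7}.
\]
This is false for small $\delta$ when $j\ge\ep^{7/9}$. We conclude by \eqref{push}.

\step{Step 3: The second bound in \eqref{gain}.} Now $j\ge\lambda^{-3/2}$, and $\cF\le C\ep^{2\gamma}$ by Proposition \ref{stab}. So Step 1 applies. We freeze $R\ge c\lambda^{-3/4}$ and $z_\pm$ at the start of the unit interval. By \eqref{st}, $S(t)$ stays within $\ep^{\gamma/2}$ of $\{z_-,z_+\}$. The masses near $z_\pm$ vary by $o(1)$, again by \eqref{st}, because $\|p\delta_{z_-}+q\delta_{z_+}\|_I^2\ge cR^2(p^2+q^2)$. So one of them, say the one near $z_+$, stays above $c$.

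Let $\chi$ be a cutoff at scale $R$ around $z_+$, with $f'\asymp R$ on its support. Let $m_+$ be the mass of $\chi u$. Denote by $\langle\cdot\rangle$ averages with respect to $\chi u/m_+$, and set $X=\langle x\rangle$. Then
\[
\ep\frac{\dot m_+}{m_+}=\langle f\rangle+O(\ep^2R^{-2}),\qquad\ep\dot X=\langle(x-X)f\rangle+O(\ep^2R^{-2}),\qquad\langle(x-X)^2\rangle\le\frac{C\cF}{R^2}.
\]
Set $h=\theta R^{-2/3}$ and $\xi=\theta^2R^{-1/3}$, so that $R\xi h=\xi^2/h=\theta^3$. We fix constants $0<\delta\ll\delta_1\ll1\ll A$. Suppose that $\cJ$ gains less than $\delta R\xi$ on a subinterval $[t_1,t_1+Ah]$. By \eqref{push}, $\int\cF\,dt\le C\ep\delta R\xi$ on it. The three relations above then give, on this subinterval,
\[
|X(t)-X(t_1)|\le C\delta\xi,\qquad\int_{t_1}^tf(s,X(s))\,ds=O(\ep).
\]
There is $y_0\ge X(t_1)-C\ep$ in the support of $\chi$ with $u(t_1,y_0)\ge\ep$, so that $\vp(t_1,y_0)\ge-\bp/2$. Let $\zeta$ go from $y_0$ to $y_0+\delta_1\xi$ at constant speed in time $h$, and then stay there. Note that $\ep^{2/3}h=o(\theta^3)$, since $R\gg1/\lambda$. As long as $\zeta(t)\in S(t)$, \eqref{grow} gives
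\[
\vp(t,\zeta(t))\ge-\frac\bp2-\Big(\frac{\delta_1^2}2+C\delta+o(1)\Big)\theta^3+c\,\delta_1\theta^3\,\frac{(t-t_1-h)_+}h .
\]
So $\zeta$ never leaves $S$. For large $A$ this contradicts $\vp\le C\theta^3$. Hence $\cJ$ gains $\delta R\xi$ on every subinterval of length $Ah=o(1)$. The total gain is at least $cR\xi/h=c\,\theta R^{4/3}\ge c\,\theta j^{2/3}$.
\end{proof}

\subsection{The two branches}
For $\tau$ slightly larger than $\tau_*$, the set $\Sigma(\tau)$ lies near $0$, where $F_\tau''=b+o(1)$. So it has at most two points. A single Dirac mass at a point $x$ near $0$ has energy at most $r(x)^2/2I(0)\le J_*$. By Lemma \ref{nowait}, $\mu_\tau$ therefore has exactly two atoms $x_1<x_2$.

Let $w=x_2-x_1$. Since $F_\tau(x_1)=F_\tau(x_2)=0$, the quantities $-F_\tau'(x_1)/w$ and $F_\tau'(x_2)/w$ are one half of weighted averages of $F_\tau''$ over $[x_1,x_2]$, and they tend to $b/2$. Theorem \ref{T2}(iii) gives $\dot x_{1,2}=\mp(3bw)^{1/3}(1+o(1))$. Hence $w\sim\frac83\sqrt b\,(\tau-\tau_*)^{3/2}$ and $y=(x_1+x_2)/2=o(w)$. This is the announced expansion.

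It remains to see that such a solution is unique. The masses satisfy
\[
m_1+m_2=\frac{r(x_1)+r(x_2)}{I(0)+I(w)},\qquad m_2-m_1=\frac{r(x_2)-r(x_1)}{I(0)-I(w)} .
\]
For $|y|\le w$ small, their derivatives in $y$ are $O(1)$ and $O(1/w)$ respectively. Since $I''$ varies by $O(w)$ on $[0,w]$, the values $F''(x_1+sw)$, $0\le s\le1$, are uniformly Lipschitz in $y$. So $dy/dw$ is a uniformly Lipschitz function of $y$. This determines $y(w)$ from $y(0)=0$, and then $\tau-\tau_*=\int_0^wdw/\dot w$ determines $w(\tau)$. All limits thus coincide on a common interval $(\tau_*,\tau_1)$. \qed

\subsection{Concluding remarks}
The correction does produce branching at finite speed, which was one of the aims of \cite{J}. It does so on the time scale $1/\theta$, and the initial speed of separation is zero. Note also that $\theta^3$ exceeds $\bp_\ep$ by $\frac23\ep\lambda$, which reflects the width of the peaks. For polynomial thresholds this term is of leading order.

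Three questions remain open. The slow limit is obtained only in dimension one. Theorem \ref{T2} holds for all times, but we have not proved that its limit is unique after a polymorphic state degenerates, that is, after a mass or a selection gradient vanishes. Finally, our proof that branching occurs needs $\bar u_\ep\le\ep^2$, whereas the other results cover the whole range (H4).

\end{document}
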